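# A short proof of Yamakami's theorem on intersections of deterministic context-free languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamakami's theorem states that two languages, each defined by $d$ comparisons, are not intersections of $d-1$ deterministic context-free languages. We give one short elementary proof for both: some automaton would have to match two push–pop pairs that cross. The same method proves his separations for palindrome languages and his first pumping lemma.

## 1. Introduction

Let $\mathrm{DCFL}(d)$ be the class of intersections of $d$ deterministic context-free languages (DCFLs). Define

$$L_d^{(\le)}=\{a_1^{n_1}\cdots a_d^{n_d}b_1^{m_1}\cdots b_d^{m_d} : n_i\le m_i\text{ for all }i\},$$

$$NPal_d^{\#}=\{w_1\#\cdots\#w_d\#v_1\#\cdots\#v_d : w_i,v_i\in\{0,1\}^*,\ v_i\ne w_i^R\text{ for all }i\}.$$

Both lie in $\mathrm{DCFL}(d)$, with one automaton for each comparison. The main theorem of [10] says that this is optimal.

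**Theorem 1** (Yamakami [10, Theorem 1.1]). *For every $d\ge2$, neither $L_d^{(\le)}$ nor $NPal_d^{\#}$ is in $\mathrm{DCFL}(d-1)$.*

**Previous work.** Liu and Weiner [6] used stratified semilinear sets to show that the analogous language with conditions $n_i=m_i$ is not an intersection of $d-1$ context-free languages. Wotschke [9] deduced that the intersection and union hierarchies of DCFLs are strict. Harrison and Havel [5] proved, by an iteration theorem, that the even palindromes are not a finite union of DCFLs, as had been asserted in [4].

The only earlier argument I know for Theorem 1 is Yamakami's. It uses a different pumping lemma for each language:

- The first extends Yu's lemma [11]. Its proof uses an "ideal shape" normal form and a case analysis of stack histories [10, §5].
- The second has five alternative conclusions. Its proof uses LR(1) grammars in Greibach normal form and a left-part theorem [10, §6].

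Section 4 points out two problems with that argument.

**What is new.** Section 2 is a complete proof of Theorem 1 that uses none of this machinery. Its only imported theorem is that DCFLs are closed under complement [4]. The proof treats both languages at once, and applies to every language that separates "all $n_i<m_i$" from "some $n_i=m_i$". Sections 3 and 4 give further applications and are not needed for Theorem 1.

The ingredients are classical. Lemma 2 is Ogden's marking argument [7], carried out on runs; see [1, 3] for other pumping arguments on runs. The fact that push–pop pairs cannot cross is also exploited in [2, 8]. The new step is a choice of $d$ test inputs, each forcing one push–pop pair, such that determinism transfers the pair from each input to every later one.

## 2. The proof

### Conventions

We view a deterministic pushdown automaton, or *machine*, as a finite directed graph with an initial state and an accepting state. Each edge, or *move*, reads a letter, pushes a symbol, pops a specified symbol, or does nothing. If several moves leave a state, they are all reads of distinct letters or all pops of distinct symbols.

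A sequence of moves is *balanced* if its pushes and pops form a correct bracket sequence, with "push $X$" matching "pop $X$". A *run* is a balanced path from the initial state to the accepting state. It accepts the word it reads.

Every DCFL, with an endmarker appended, is accepted by such a machine. Indeed, split each step of an ordinary deterministic pushdown automaton into a pop, at most one read, and some pushes. Push the bottom marker at the start, and on acceptance finish reading the input and empty the stack.

Fix words $u_1,\dots,u_r$ and letters $c_1,\dots,c_r$. For a tuple $x=(x_1,\dots,x_k)$ of nonnegative integers with $k\le r$, put

$$\varphi(x)=u_1c_1^{x_1}\cdots u_kc_k^{x_k},\qquad \langle x\rangle=\#0^{x_1}\cdots\#0^{x_k}{\dashv}.$$

We call $\varphi$ an *encoding*, and we call $\#$ and $\dashv$ *separators*. A *tuple machine* is a machine that accepts only words $\langle x\rangle$ and whose state records the number of separators read. We say that it accepts $x$ when it accepts $\langle x\rangle$.

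For every DCFL $K$ there is a tuple machine accepting exactly those $x$ with $\varphi(x)\in K$. It simulates a machine for $K$, feeding it $u_s$ on reading the $s$-th $\#$, then $c_s$ for each following $0$, and the endmarker on reading $\dashv$.

*Phase $s$* of a run starts with the read of the $s$-th separator and lasts until just before the next separator is read. Moves before the first separator form phase $0$. A run has the *link* $(s,t)$, where $s<t$, if some symbol pushed in phase $s$ is popped in phase $t$. We then say that $s$ and $t$ are *linked*. Links have two properties.

**(A)** *No run has links $(s,t)$ and $(s',t')$ with $s<s'<t<t'$.* This is the last-in, first-out rule.

**(B)** *Suppose a tuple machine accepts $x$ and $y$, where $x_s=y_s$ for all $s<t$ and $x_t\le y_t$. Then every link $(s,t)$ of the run on $x$ is a link of the run on $y$.* By determinism, two runs agree until they read different letters. So the run on $x$, up to the end of phase $t$, is a prefix of the run on $y$.

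### Pumping follows links

**Lemma 2.** *In a machine with at most $q$ states, take a balanced path in which at least $2^{q^2}$ reading moves are marked. It can be written as $\alpha\beta\gamma\delta\eta$, where $\gamma$ and $\beta\gamma\delta$ are balanced, $\beta$ and $\delta$ are closed paths (possibly empty), and $\beta\delta$ contains a mark.*

*Proof.* A balanced path with $m\ge2$ marks contains a balanced subpath with fewer than $m$ but at least $m/2$ marks. To see this, take a shortest balanced subpath containing all $m$ marks. By minimality it is not of the form push–balanced–pop, so it is a concatenation of two shorter balanced paths. Each has fewer than $m$ marks, and one has at least $m/2$.

Iterating gives $q^2+1$ nested balanced paths with strictly decreasing numbers of marks. Two of them have the same first state and the same last state. Call these $\beta\gamma\delta$ and $\gamma$. ∎

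**Lemma 3.** *Suppose a tuple machine with at most $q$ states accepts $x$, and $x_t\ge2^{q^2}$. Then there is an integer vector $v$, with $0\le v\le x$ coordinatewise and $v_t>0$, such that:*

- *the machine accepts $x+\ell v$ for every integer $\ell\ge0$;*
- *$v_s=0$ for every $s\ne t$ that is not linked to $t$ in the run on $x$.*

*Proof.* Mark the reads of $0$ in phase $t$ and apply Lemma 2 to the run. A closed path reads no separator, because the state counts separators. So each of $\beta,\delta$ lies within a single phase. One of them contains a mark and therefore lies in phase $t$.

If a symbol pushed in $\beta$ is popped in $\delta$, their phases are equal or linked. In this case repeat both, obtaining the runs $\alpha\beta^{\ell+1}\gamma\delta^{\ell+1}\eta$. Otherwise $\beta$ and $\delta$ are each balanced, and we repeat just one that contains a mark.

In either case, let $v_s$ be the number of $0$s that the repeated part reads in phase $s$ of the original run. ∎

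### The separation

**Theorem 4.** *Let $d\ge2$, let $\varphi$ be an encoding with $r=2d$, and let $L$ be a language such that, for all $n,m\in\mathbb N^d$:*

- *$\varphi(n,m)\in L$ if $n_i<m_i$ for all $i$;*
- *$\varphi(n,m)\notin L$ if $n_i=m_i$ for some $i$.*

*Then $L\notin\mathrm{DCFL}(d-1)$.*

*Proof.* Otherwise the complement of $L$ is a union of $d-1$ DCFLs. Take tuple machines for these, each with at most $q$ states, and put $N=2^{q^2}$. For $1\le i\le d$ let

$$x^i=(\underbrace{N,\dots,N}_{d},\ \underbrace{3N,\dots,3N}_{i-1},\ N,\ \underbrace{3N,\dots,3N}_{d-i}).$$

Each $\varphi(x^i)$ lies outside $L$. So one of the $d-1$ machines accepts two of these tuples, say $x^i$ and $x^j$ with $i<j$.

Its run on $x^i$ has the link $(i,d+i)$. If not, Lemma 3 with $t=d+i$ gives an accepted tuple $(n,m)=x^i+v$ with

$$n_i=N<m_i,\qquad n_s\le2N<m_s\quad\text{for all }s\ne i.$$

This is impossible, since then $\varphi(n,m)\in L$. For the same reason, the run on $x^j$ has the link $(j,d+j)$.

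The tuples $x^i$ and $x^j$ agree before coordinate $d+i$, where their entries are $N$ and $3N$ respectively. By (B), the run on $x^j$ also has the link $(i,d+i)$. Since $i<j<d+i<d+j$, this contradicts (A). ∎

**Proof of Theorem 1.** For $L_d^{(\le)}$, apply Theorem 4 with

$$\varphi(n,m)=a_1^{n_1+1}\cdots a_d^{n_d+1}b_1^{m_1}\cdots b_d^{m_d}.$$

For $NPal_d^{\#}$, apply it with

$$\varphi(n,m)=0^{n_1}\#\cdots\#0^{n_d}\#0^{m_1}\#\cdots\#0^{m_d}.\qquad∎$$

## 3. The palindrome separations

The same method gives all the non-membership statements of [10, Theorem 1.3]. Let $Pal=\{ww^R:w\in\{0,1\}^*\}$. Let $MPal^{\#}$ consist of the words

$$w_1\#\cdots\#w_h\#\#v_1\#\cdots\#v_k\qquad(h,k\ge1,\ \ w_i,v_i\in\{0,1\}^*)$$

such that $|v_i|\ne|w_i|$ or $v_i=w_i^R$ for some $i\le\min(h,k)$.

**Theorem 5.**

1. *$Pal$ is not a finite union of DCFLs.*
2. *$MPal^{\#}$ is not a finite intersection of DCFLs.*
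3. *$MPal^{\#}$ is not a finite union of DCFLs.*

*Proof.* (1) Suppose $Pal$ is a union of $d-1$ DCFLs. Take their tuple machines for the encoding $\varphi(x)=0^{x_1}1^{x_2}0^{x_3}\cdots$ with $r=2d+1$. Let $N$ be even and large enough for Lemma 3. For $1\le i\le d$, let $x^i=(N,\dots,N)$ have length $2i+1$. One machine accepts some $x^i$ and $x^j$ with $i<j$.

Every accepted tuple with positive entries is symmetric. So Lemma 3 forces the link $(1,2i+1)$ on $x^i$ and the link $(2,2j)$ on $x^j$. By (B), the run on $x^j$ has both, contradicting (A).

For the other two parts use the encoding

$$\varphi(n_1,\dots,n_d,m_1,\dots,m_k)=0^{n_1}\#\cdots\#0^{n_d}\#\#1^{m_1}\#\cdots\#1^{m_k}\qquad(1\le k\le d).$$

When all entries are positive, this word is in $MPal^{\#}$ exactly when $n_s\ne m_s$ for some $s\le k$.

(2) Take $d=2$. If the complement of $MPal^{\#}$ is a finite union of DCFLs, then for large $N$ one of their tuple machines accepts $(N,N,N,N)$. Lemma 3 forces the links $(1,3)$ and $(2,4)$, contradicting (A).

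(3) Suppose $MPal^{\#}$ is a union of $d-1$ DCFLs, and take their tuple machines. We choose numbers $p_1,\dots,p_d$ in order. Given $p_1,\dots,p_{i-1}$, extend the finite control of each machine $M$ to check that coordinates $s$ and $d+s$ both equal $p_s$ for every $s<i$. Call the result $M_i$. It performs the same stack operations as $M$. Choose $N_i$ large enough for Lemma 3 in all these machines $M_i$, and put $p_i=N_i+N_i!$.

For $1\le i\le d$ let

$$x^i=(p_1,\dots,p_d,\ p_1,\dots,p_{i-1},N_i).$$

One machine $M$ accepts some $x^i$ and $x^j$ with $i<j$. Apply Lemma 3 to $M_i$ and $x^i$ with $t=d+i$. The resulting vector $v$ vanishes on the checked coordinates, and $1\le v_{d+i}\le N_i$. If $v_i=0$, then $M$ accepts $x^i+(N_i!/v_{d+i})\,v$. This is impossible, because that tuple has $n_s=m_s$ for every $s\le i$.

So the run of $M$ on $x^i$ has the link $(i,d+i)$. Likewise its run on $x^j$ has the link $(j,d+j)$. Since $N_i\le p_i$, (B) puts both links in the run on $x^j$, contradicting (A). ∎

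## 4. The pumping lemmas of [10]

Lemma 2 also gives a short proof of Yamakami's first pumping lemma [10, Lemma 3.1], whose case $d=1$ goes back to Yu [11].

**Proposition 6.** *Let $L$ be a union of $d$ DCFLs. There is a constant $c$ such that any list of $d+1$ words of $L$ has two entries $w,w'$ with the following property. Whenever $w=xy$ and $w'=xz$ with $|x|>c$, one of these holds:*

1. *$x=x_1x_2x_3x_4x_5$, with $|x_2x_4|\ge1$ and $|x_2x_3x_4|\le c$, and $x_1x_2^kx_3x_4^kx_5u\in L$ for all $k\ge0$ and $u\in\{y,z\}$.*
2. *$x=x_1x_2x_3$, $y=y_1y_2y_3$ and $z=z_1z_2z_3$, with $|x_2|\ge1$ and $|x_2x_3|\le c$, and both $x_1x_2^kx_3y_1y_2^ky_3$ and $x_1x_2^kx_3z_1z_2^kz_3$ are in $L$ for all $k\ge0$.*

*Proof.* Take machines for the $d$ languages, each with at most $q$ states. Put $N=2^{q^2}$ and $c=(q^3+1)N$. One machine accepts two of the words. Their runs share a prefix $\pi$ that reads $x$. Mark all its reads and write

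$$\pi=\sigma_0e_1\sigma_1\cdots e_h\sigma_h,$$

where the $e_i$ are the pushes not matched within $\pi$ and the $\sigma_i$ are balanced.

Suppose some $\sigma_i$ reads at least $N$ letters. Repeating the halving step in the proof of Lemma 2 gives a balanced subpath that reads between $N$ and $2N$ letters. Apply Lemma 2 to that subpath. Replacing $\beta\gamma\delta$ by $\beta^k\gamma\delta^k$ in both runs gives (1).

Otherwise at least $q^3+1$ of the $\sigma_i$ read a letter. Take the last $q^3+1$ of these. In each run, extend each chosen $\sigma_i$ to the right until just before the pop matching $e_i$, or to the end of the run if $i=0$. The extensions are balanced and nested, and they all reach the end of $\pi$.

Record for each chosen index its starting state and its two ending states, one in each run. Two indices $i<j$ have the same record. The runs therefore factor as $\alpha\beta\gamma\delta\eta$ and $\alpha\beta\gamma'\delta'\eta'$, where $\gamma,\gamma'$ are the extensions of $\sigma_j$, the paths $\beta\gamma\delta,\beta\gamma'\delta'$ are those of $\sigma_i$, and $\beta,\delta,\delta'$ are closed.

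Let $x_2,y_2,z_2$ be the words read by $\beta,\delta,\delta'$. They can be pumped, so none contains the endmarker. The word $x_2$ is nonempty because $\beta$ contains $\sigma_i$. The suffix $x_2x_3$ of $x$ is read by chosen pieces, so it has length at most $c$. This gives (2). ∎

Two observations explain why Section 2 avoids both pumping lemmas. They refer to the arXiv version of [10].

**A gap in the use of the first lemma.** The proof for $L_d^{(\le)}$ in [10, §4] excludes alternative (1) by asserting that pumping $a_k$ forces pumping $b_k$. Its two test words violate comparisons $j_1$ and $j_2$ respectively. For $d\ge3$ there is an index $k\notin\{j_1,j_2\}$, and pumping $a_k$ alone keeps both words in the complement. So alternative (1) holds and gives no contradiction. Lemma 3 avoids this by prescribing a block that must be pumped.

**The second lemma fails as stated.** Consider [10, Lemma 3.3] for the following union of three DCFLs:

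$$L=\{a^nb^m : m<n\ \text{ or }\ m=2n\ \text{ or }\ m>3n\}\cdot\{1,2,3,4\}.$$

Take the four words $a^nb^{2n}e$ with $e\in\{1,2,3,4\}$, and the common prefix $x'=a^n$, where $n$ exceeds the constant of that lemma. Its five alternatives all fail:

- Adding between $1$ and $n$ letters to only one block leaves $L$. So does repeating $e$ or a factor containing $ab$. This excludes alternatives (1), (2), (4) and (5).
- Alternative (3) then requires a nondegenerate pair $(a^s,b^t)$ with $s,t>0$. Every such pair is degenerate: when either exponent is fixed, infinitely many values of the other give words of $L$.

## References

[1] A. Amarilli and M. Jeanmougin. A proof of the pumping lemma for context-free languages through pushdown automata. arXiv:1207.2819, 2012.

[2] C. Barloy, M. Cadilhac and K. Ockerlund. Shuffles of context-free languages along regular trajectories. arXiv:2603.26162, 2026.

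[3] R. H. Gilman. Formal languages and infinite groups. arXiv:math/9509204, 1995.

[4] S. Ginsburg and S. Greibach. Deterministic context free languages. *Information and Control* 9 (1966), 620–648.

[5] M. A. Harrison and I. M. Havel. On the parsing of deterministic languages. *Journal of the ACM* 21 (1974), 525–548.

[6] L. Y. Liu and P. Weiner. An infinite hierarchy of intersections of context-free languages. *Mathematical Systems Theory* 7 (1973), 185–192.

[7] W. Ogden. A helpful result for proving inherent ambiguity. *Mathematical Systems Theory* 2 (1968), 191–194.

[8] J. M. Silva. Geometric characterization of context-free intersections via the inner segment dichotomy. arXiv:2602.14722, 2026.

[9] D. Wotschke. Nondeterminism and Boolean operations in pda's. *Journal of Computer and System Sciences* 16 (1978), 456–461.

[10] T. Yamakami. Intersection and union hierarchies of deterministic context-free languages and pumping lemmas. arXiv:2112.09383. Preliminary version in LATA 2020, LNCS 12038, 341–353.

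[11] S. Yu. A pumping lemma for deterministic context-free languages. *Information Processing Letters* 31 (1989), 47–51.
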